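\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\def\p{\partial}
\def\bp{\bar\partial}
\def\ep{\epsilon}
\def\cM{\mathcal M}
\def\cD{\mathcal D}
\def\cV{\mathcal V}
\def\cH{\mathcal H}
\def\cA{\mathcal A}
\def\cI{\mathcal I}

\begin{document}
\title{Existence results for prescribed Hermitian--Yang--Mills tensors of negative or indefinite sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E$ be a stable vector bundle of rank $r$ over a compact Riemann surface $(M,\omega)$ of area $2\pi$. We study the equation
\[
\Lambda_\omega(\sqrt{-1}R^h)=\lambda h+P
\]
for a Hermitian metric $h$, where $P$ is a prescribed Hermitian tensor. Wang, Yang and Yau solved it when $P$ is positive definite and $\lambda$ is below the slope of $E$. Above the slope their comparison principle is unavailable and bubbling has to be considered. We give necessary and sufficient conditions on $P$ when $\lambda$ equals the slope or lies in an explicit interval above it. For negative definite $P$, and $\lambda$ between the slope of $E$ and the least slope of a proper quotient, we prove existence and compactness unless $r\lambda-\deg E$ belongs to a discrete set of algebraic numbers depending only on $r$. In rank two the local blow-up masses are exactly $2$, $2+\sqrt2$ and $4$. The proofs use a Moser--Trudinger inequality for Donaldson's functional, a Pohozaev identity and a holonomy argument.
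\end{abstract}

\section{Introduction}

Let $(M,\omega)$ be a compact connected Riemann surface of area $2\pi$, and let $\int_M$ denote the mean value over $M$. Given a smooth function $Q$ and a constant $\rho\ge0$, Kazdan and Warner \cite{KW} asked when
\begin{equation}\label{kw}
-\tfrac12\Delta u=Qe^u-\rho
\end{equation}
is solvable. In this normalization the usual mean field parameter is $4\pi\rho$. The value $\rho=2$ is critical for the Moser--Trudinger inequality \cite{Fon}
\begin{equation}\label{mt}
\log\int_Me^{u-\bar u}\le\frac12\cD(u)+C,\qquad \bar u=\int_Mu,\quad \cD(u)=\frac14\int_M|\nabla u|^2 .
\end{equation}
For $Q>0$, solutions can blow up only when $\rho$ tends to an even integer \cite{BM,LS}. The following answer combines the results of \cite{KW} with \eqref{mt} and with Djadli's theorem \cite{Dj}, which was preceded by \cite{DJLW,CL}.

\begin{thm}[Kazdan--Warner \cite{KW}, Djadli \cite{Dj}]\label{thm-scalar}
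Let $Q\not\equiv0$. For $\rho=0$, Eq.~\eqref{kw} is solvable if and only if $\max Q>0>\int_MQ$. For $0<\rho<2$ it is solvable if and only if $\max Q>0$. For $Q>0$ it is solvable whenever $\rho>0$ is not an even integer.
\end{thm}

Our subject is the same problem for a holomorphic vector bundle $E$ of rank $r$ and slope $\mu=\deg E/r$. The Hermitian--Yang--Mills tensor of a metric $h$ is $\Lambda_\omega(\sqrt{-1}R^h)\in\Gamma(E^*\otimes\bar E^*)$, where $R^h$ is the Chern curvature. Wang, Yang and Yau \cite{WYY1,WYY2} introduced the problem of solving
\begin{equation}\label{hym}
\Lambda_\omega(\sqrt{-1}R^h)=\lambda h+P
\end{equation}
for a given smooth Hermitian tensor $P$ and $\lambda\in\mathbb R$. For $r=1$ this is \eqref{kw}, with $Q$ of the sign opposite to $P$. Their theorem holds in every dimension. On a surface it reads as follows.

\begin{thm}[Wang--Yang--Yau \cite{WYY1,WYY2}]
If $P$ is positive definite and $\lambda$ is less than the slope of every nonzero quotient of $E$, including $E$ itself, then \eqref{hym} has a unique solution.
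\end{thm}

For $\lambda=0$, Higgs bundles were treated in \cite{FWYY}, and Xiong, Yang and Yau \cite{XYY} allowed quasi-positive tensors and tensors admitting ordered barriers. These works rest on comparison principles, and they leave open the counterpart of Theorem \ref{thm-scalar}. Passing to $E^*$ does not supply it, because $P$ then becomes a term quadratic in the unknown metric.

We prove such a counterpart for stable bundles. Put
\[
\rho=r(\lambda-\mu),\qquad \rho_*=r(\mu_*-\mu),
\]
where $\mu_*$ is the least slope of a quotient bundle of $E$ of rank between $1$ and $r-1$, and $\mu_*=+\infty$ if $r=1$. Stability means $\rho_*>0$. Let $h_0$ be the Hermitian--Einstein metric of $E$ \cite{NS,UY}. Our first result assumes nothing about the signature of $P$.

\begin{thm}\label{thm-1}
Let $E$ be stable and $P\not\equiv0$.

\emph{(i)} For $\rho=0$, Eq.~\eqref{hym} is solvable if and only if $P$ has a negative eigenvalue somewhere and $\int_M\tr_{h_0}P>0$.

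\emph{(ii)} For $0<\rho<\min\{2,\rho_*\}$, it is solvable if and only if $P$ has a negative eigenvalue somewhere.
\end{thm}

The main result concerns the supercritical range.

\begin{thm}\label{thm-2}
For each $r$ there is a finite set $\cA_r\subset\{2\}\cup[2+\sqrt2,2r]$ of algebraic numbers, with
\[
\cA_1=\{2\},\qquad \cA_2=\{2,\,2+\sqrt2,\,4\},
\]
such that the set $\Gamma_r$ of finite sums of elements of $\cA_r$ has the following property. If $E$ is stable, $P$ is negative definite and $\rho\in(0,\rho_*)\setminus\Gamma_r$, then \eqref{hym} has a solution. The solutions form a compact set in $C^\infty$ as $\rho$ ranges over a compact subset of $(0,\rho_*)\setminus\Gamma_r$.
\end{thm}

The set $\cA_r$ consists of the masses of blow-up sequences in a disc, and we show that $2+\sqrt2$ does occur there. This differs from Eq.~\eqref{kw} and from the $SU(3)$ Toda system \cite{JLW}, whose masses are integer multiples of one unit. Since $\Gamma_2$ contains no odd integer and $3\notin\Gamma_r$, the choice $\lambda=0$ gives:

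\begin{cor}
Suppose that $\deg E=-d<0$ and that all proper nonzero quotient bundles of $E$ have positive degree. If $d=1$, then $P$ is a Hermitian--Yang--Mills tensor if and only if it has a negative eigenvalue somewhere. If $d=3$, or if $r=2$ and $d$ is odd, then every negative definite $P$ is a Hermitian--Yang--Mills tensor.
\end{cor}

In genus at least two, a general stable bundle has $\rho_*\ge\operatorname{genus}(M)-1$ by \cite{La}. It therefore satisfies the hypothesis of the corollary when $d<\operatorname{genus}(M)-1$. We do not treat $\rho\ge\rho_*$ or $\rho\in\Gamma_r$, and we do not compute $\cA_r$ for $r\ge3$.

Let us describe the proofs. Write $h=h_0(H^{-1}\cdot,\cdot)$ and $P=-h_0(Q\cdot,\cdot)$. For $\rho>0$, solutions are, up to a constant factor, the critical points of
\[
F_\rho=\cM-\rho\cV,\qquad \cV(H)=\log\int_M\tr(HQ)-\frac1r\int_M\log\det H,
\]
where $\cM$ is Donaldson's functional. Refining an argument of Uhlenbeck--Yau \cite{UY} and Simpson \cite{Si}, we bound $F_\rho$ from below by a scalar mean field functional of $\log\tr H$. This leads to Theorem \ref{thm-1}. Combined with the barycenter scheme of Djadli--Malchiodi \cite{DM} and Struwe's monotonicity trick \cite{St}, it also gives solutions for almost every $\rho$. In place of a gradient flow we use the forward--backward step of convex optimization.

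The main difficulty is compactness, since we have no classification of the entire solutions of the matrix equation. On a logarithmic scale, the eigenvalues of a blow-up sequence converge to piecewise linear functions on a tree. The Pohozaev identity puts their slopes on a sphere, and holonomy imposes integrality conditions at the vertices. A summation by parts then shows that the mass is a critical value of a linear function under these constraints, which leaves finitely many possibilities.

Section 2 contains the lower bound, and Section 3 the variational arguments and the proof of Theorem \ref{thm-1}. Blow-up sequences are analyzed in Section 4 and their masses in Section 5. Theorem \ref{thm-2} is proved in Section 6. The letter $C$ stands for constants that may change, and subsequences are not relabelled.

\section{The lower bound for Donaldson's functional}

Since $h_0$ is projectively flat, there are local holomorphic frames in which it is a scalar matrix. In such frames, adjoints and covariant derivatives of endomorphisms are the usual ones for matrices. Write $\omega=\sqrt{-1}\,g\,dz\wedge d\bar z$, $\p=\p_z$, $\bp=\p_{\bar z}$, $D=g^{-1/2}\p$ and $\Box=g^{-1}\p\bp$. Locally $\int_M$ is integration against $g\,dA$, where $dA=dx\,dy/\pi$. Put
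\[
J=\p H\,H^{-1},\qquad N=N(H)=-g^{-1}\bp J .
\]
The mean curvature endomorphism of $h$ is $\mu I-N$, so \eqref{hym} becomes
\begin{equation}\label{eq}
N(H)=HQ-\frac\rho rI .
\end{equation}
As $\int_M\tr N=0$, every solution has $\int_M\tr(HQ)=\rho$. From $\p H=JH$ and $\bp H=HJ^*$ we get
\begin{equation}\label{box}
\Box H=-NH+g^{-1}JHJ^*,\qquad \Box H^{-1}=H^{-1}N+g^{-1}J^*H^{-1}J .
\end{equation}
The Cauchy--Schwarz inequality then gives
\begin{equation}\label{log}
\Box\log\tr H\ge-\frac{\tr(NH)}{\tr H},\qquad \Box\log\tr H^{-1}\ge\frac{\tr(H^{-1}N)}{\tr H^{-1}} .
\end{equation}

Let $\cH$ be the space of positive self-adjoint endomorphisms of class $C^{2,1/2}$. We call $H=e^s$ \emph{normalized} if $\int_M\tr s=0$. We identify a tangent vector $\dot H$ with $\xi=\dot HH^{-1}$ and put $\langle\xi,\xi'\rangle=\tr(\xi\xi')$. Both $N(H)$ and $HQ$ are tangent vectors at $H$. In each fibre this metric is complete and nonpositively curved. Its geodesics are $e^{t\xi}H$, and $\log_HK=\log(KH^{-1})$ is the velocity of the geodesic from $H$ to $K$. We write $\|\xi\|$ for the $L^2$ norm in this metric, and $d_2$ for the $L^2$ norm of the fibrewise distance. The functions $\tr H^{\pm1}$ are convex along geodesics.

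\begin{lem}\label{lem-reg}
A bound for $\|\log H\|_{L^1}+\|N(H)\|$ implies a bound for $H^{\pm1}$ in $W^{2,2}$.
\end{lem}
\begin{proof}
By \eqref{log} and Green's formula, $H^{\pm1}$ is bounded. Integrating the trace of \eqref{box} bounds $J$ in $L^2$. Since $\bp J=-gN$, it is bounded in $W^{1,2}$. Now use $\p H=JH$ and $\bp H=HJ^*$.
\end{proof}

The same first order equations give Schauder estimates of all orders. In particular, positive $W^{2,2}$ solutions of \eqref{eq} are smooth.

Let $s_i$ be the eigenvalues of $s$, and take matrix entries in an orthonormal eigenbasis at each point. For Hermitian $\xi$, integration by parts gives
\begin{equation}\label{parts}
\int_M\tr(N(e^s)\xi)=\int_M\sum_{i,j}\frac{e^{s_i-s_j}-1}{s_i-s_j}(Ds)_{ij}\overline{(D\xi)_{ij}} .
\end{equation}
Donaldson's functional \cite{Do,Si} is
\begin{equation}\label{don}
\cM(e^s)=\int_M\sum_{i,j}\Psi(s_i-s_j)|(Ds)_{ij}|^2,\qquad \Psi(x)=\frac{e^x-1-x}{x^2}\ge\frac1{2+|x|}.
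\end{equation}
It is invariant under constant scaling and convex along geodesics, and its gradient is $N$.

\begin{prop}\label{prop-mt}
Let $0<\rho<\rho_*$ and $0<\ep<1$. For all $H=e^s\in\cH$, with $u=\log\tr H$,
\begin{equation}\label{lower}
\cM(H)\ge(1-\ep)\cD(u)+\rho\int_M\Big(u-\frac1r\tr s\Big)-C .
\end{equation}
If $H$ is normalized and $\cM(H)\le C$, then $H^{\pm1}$ is bounded in $L^2$.
\end{prop}
\begin{proof}
Let $\cM'$ be the part of \eqref{don} with $s_i\ne s_j$. Since $Du$ is a convex combination of the $(Ds)_{ii}$, we have $\cD(u)=\frac12\int_M|Du|^2\le\cM-\cM'$. For normalized $H$ we have $\bar u\ge0$, and Poincar\'e's inequality gives
\begin{equation}\label{L1}
\|s\|_{L^1}\le r\|u\|_{L^1}+\sum_i\int_M(u-s_i)\le C(\bar u+\cM^{1/2}).
\end{equation}

Suppose that \eqref{lower} fails. Then there are normalized $s_k$ with $\ell_k=\bar u_k\to\infty$ and $\ep\cM+(1-\ep)\cM'\le\rho\ell_k$. Thus $\cM\le C\ell_k$ and $\cM'\le\rho\ell_k$. Put $\sigma_k=s_k/\ell_k$, which is bounded in $L^1$. As $t\to\infty$, the function $t\Psi(tx)=\int_0^t(1-y/t)e^{xy}dy$ increases to $+\infty$ if $x\ge0$, and to $1/|x|$ if $x<0$. Taking $t=1\le\ell_k$ gives
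\[
\int_M\frac{|D\sigma_k|^2}{1+|\sigma_k|}\le C .
\]
By the H\"older and Sobolev inequalities, $\sigma_k$ is bounded in $W^{1,1}$, then in $L^2$, then in $W^{1,4/3}$. Let $\sigma$ be its limit, weakly in $W^{1,4/3}$, strongly in $L^1$ and almost everywhere.

For continuous $w\ge0$, the integral $\int_M\sum w(\sigma_i-\sigma_j)|(D\sigma)_{ij}|^2$ is lower semicontinuous under this convergence, by Egorov's theorem. Use $w=t\Psi(tx)$ and $w=t\Psi(tx)\min\{1,t|x|\}$, and let $t\to\infty$. We obtain
\begin{equation}\label{limit}
(D\sigma)_{ij}=0\ \text{ if }\sigma_i\ge\sigma_j,\qquad \int_M\sum_{\sigma_i<\sigma_j}\frac{|(D\sigma)_{ij}|^2}{\sigma_j-\sigma_i}\le\rho .
\end{equation}
In particular $D\tr f(\sigma)=0$ for $f\in C_c^\infty(\mathbb R)$, so the eigenvalues of $\sigma$ are constant. Their sum is $0$ and the largest is $1$.

Let $\nu_1>\dots>\nu_l$ be the distinct eigenvalues. For $a<l$, let $\pi_a$ be the spectral projection for $\{\nu_1,\dots,\nu_a\}$. By \eqref{limit}, $\pi_a\in W^{1,2}$ and $(I-\pi_a)\bp\pi_a=0$. By the regularity theorem of \cite{UY}, such a projection on a curve is the projection onto a holomorphic subbundle $S_a$. The Chern--Weil formula gives
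\[
\int_M|D\pi_a|^2=\mu\rk S_a-\deg S_a\ge(\mu_*-\mu)\rk(E/S_a).
\]
The integral in \eqref{limit} equals $\sum_a(\nu_a-\nu_{a+1})\int_M|D\pi_a|^2$, while $\sum_a(\nu_a-\nu_{a+1})\rk(E/S_a)=r\nu_1-\tr\sigma=r$. Hence $\rho\ge\rho_*$, a contradiction.

Finally, if $H$ is normalized and $\cM(H)\le C$, then \eqref{lower} and \eqref{L1} bound $\|s\|_{L^1}$. Both functions $\log\tr H^{\pm1}$ satisfy $\cD\le\cM$, so \eqref{mt} gives the last assertion.
\end{proof}

Since $\tr(HQ)\le Ce^u$, it follows that
\begin{equation}\label{scalar}
F_\rho(H)\ge(1-\ep)\cD(u)-\rho\log\int_Me^{u-\bar u}-C
\end{equation}
whenever $\int_M\tr(HQ)>0$, locally uniformly in $\rho\in(0,\rho_*)$.

\section{Analysis of minimizing and min-max sequences}

We regularize with the perturbed equation of Uhlenbeck and Yau \cite{UY}.

\begin{lem}\label{lem-prox}
For $\eta>0$ and $K\in\cH$ there is a unique $H\in\cH$ with $\eta N(H)=\log_HK$. It depends continuously on $K$, and it is normalized if $K$ is.
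\end{lem}
\begin{proof}
This is the Euler--Lagrange equation of $\eta\cM+\frac12d_2(\cdot,K)^2$, whose second derivative along $e^{t\xi}H$ is at least $\|\xi\|^2$. So the solution is unique, and the linearized operator, which is of Laplace type, is invertible.

At a maximum point of $\tr H$, \eqref{log} gives $\tr(NH)\ge0$. The trace therefore has nonnegative initial derivative along the geodesic from $H$ to $K$. By convexity, $\max\tr H\le\max\tr K$. In the same way $\max\tr H^{-1}\le\max\tr K^{-1}$. Lemma \ref{lem-reg} and the Schauder estimates now allow the continuity method along $K^t$, $0\le t\le1$. The remaining claims follow from the implicit function theorem and $\int_M\tr N=0$.
\end{proof}

The gradient of $\cV$ is $B(H)=HQ/\int_M\tr(HQ)-I/r$. If $N(H)=\rho B(H)$ and $\rho>0$, then a constant multiple of $H$ solves \eqref{eq}.

\begin{proof}[Proof of Theorem \ref{thm-1}]
\emph{Necessity.} Since $\int_M\tr(HQ)=\rho\ge0$ and $Q\not\equiv0$, the endomorphism $Q$ has a positive eigenvalue somewhere. If $\rho=0$, then $J\not\equiv0$, and \eqref{box} gives $\int_M\tr Q=-\int_Mg^{-1}\tr(J^*H^{-1}J)<0$.

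\emph{Sufficiency in (ii).} There is a smooth $K_0\in\cH$ with $\int_M\tr(K_0Q)>0$. Fix $\rho<\rho'<\min\{2,\rho_*\}$. By \eqref{scalar} and \eqref{mt}, $F_{\rho'}\ge-C$, so
\begin{equation}\label{coer}
F_\rho\ge(1-\rho/\rho')\cM-C .
\end{equation}
Take normalized $K_k$ with $F_\rho(K_k)\le\inf F_\rho+1/k$. Then $\cM(K_k)\le C$ and $\int_M\tr(K_kQ)\ge1/C$. Let $H_k$ be given by Lemma \ref{lem-prox} with $K=K_k$ and $\eta=1/k$, and put $n_k=\|N(H_k)\|$. Convexity gives
\[
\cM(H_k)+n_k^2/k\le\cM(K_k),\qquad\text{so}\qquad d_2(H_k,K_k)=n_k/k\to0 .
\]
Both sequences are bounded in $L^2$ by Proposition \ref{prop-mt}. Integrating along geodesics, we get $\|H_k-K_k\|_{L^1}\le Cn_k/k$. Consequently
\[
\inf F_\rho\le F_\rho(H_k)\le\inf F_\rho+(1-n_k^2+Cn_k)/k .
\]
Thus $n_k\le C$. By Lemma \ref{lem-reg}, $H_k$ converges weakly in $W^{2,2}$ to a minimizer, which satisfies $N=\rho B$.

\emph{Sufficiency in (i).} Let $\rho\to0$, and let $H_\rho$ be the normalized minimizer. By \eqref{coer} and comparison with $K_0$, we have $\cM(H_\rho)\le C$, so $H_\rho^{\pm1}$ is bounded in $L^2$. Also $N(H_\rho)=t_\rho H_\rho Q-\rho I/r$ with $t_\rho>0$. By \eqref{box},
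\[
t_\rho Q\le\Box H_\rho^{-1}+\frac\rho rH_\rho^{-1}.
\]
Pairing with $K_0$ and integrating by parts shows that $t_\rho\le C$. Lemma \ref{lem-reg} yields a limit $H$ with $N(H)=tHQ$, $t\ge0$ and $\int_M\tr(HQ)\ge0$. If $t=0$, uniqueness of the Hermitian--Einstein metric gives $H=I$, which contradicts $\int_M\tr Q<0$. Hence $tH$ is a solution.
\end{proof}

From now on $Q$ is positive definite. Then $\cV$ is convex along geodesics, because $\tr(e^{t\xi}HQ)$ is a sum of exponentials in $t$ with positive coefficients. For $H\in\cH$, put $K=e^{\rho B(H)}H$ and let $H'$ solve $N(H')=\log_{H'}K$. The map $H\mapsto H'$ is continuous and commutes with constant scaling.

\begin{lem}\label{lem-def}
\emph{(i)} The geodesic $H_t$ from $H$ to $H'$ satisfies $F_\rho(H_t)\le F_\rho(H)-t\,d_2(H,H')^2$ for $0\le t\le1$.

\emph{(ii)} If $\cM(H_k)\le C$ and $d_2(H_k,H_k')\to0$ for some sequence $H_k$, then \eqref{eq} has a solution.
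\end{lem}
\begin{proof}
(i) The convexity of $\cM$ and $\cV$ gives
\begin{align*}
\cM(H_t)&\le\cM(H)-t\int_M\langle\log_{H'}K,\log_{H'}H\rangle,\\
\rho\cV(H_t)&\ge\rho\cV(H)+t\int_M\langle\log_HK,\log_HH'\rangle .
\end{align*}
Add the cosine inequalities of nonpositive curvature at the vertices $H$ and $H'$ of the triangle $HH'K$. This shows that the two integrals have sum at least $d_2(H,H')^2$.

(ii) Normalize $H_k$. It is bounded in $L^2$, and $\int_M\tr(H_kQ)\ge1/C$ by Jensen's inequality. So $\|N(H_k')\|\le d_2(H_k',H_k)+\rho\|B(H_k)\|\le C$. By Lemma \ref{lem-reg}, $H_k'$ converges to some $H$ uniformly and weakly in $W^{2,2}$. Then $H_k\to H$ almost everywhere and in $L^1$. Hence $N(H_k')=\log_{H_k'}K_k\to\rho B(H)$ almost everywhere, and $N(H)=\rho B(H)$.
\end{proof}

Let $M_n$ be the set of probability measures on $M$ supported at no more than $n$ points. We equip probability measures with the Kantorovich--Rubinstein distance and recall two facts (see \cite{DM,Dj}, and \cite{BJMR} for the retraction).
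\begin{itemize}
\item[(a)] $M_n$ is not contractible, and it is a retract of a neighbourhood $U$ of itself.
\item[(b)] If $0<\kappa<2n+2$ and $\cD(u_k)-\kappa\log\int_Me^{u_k-\bar u_k}\to-\infty$, then the distance from $e^{u_k}/\int_Me^{u_k}$ to $M_n$ tends to $0$.
\end{itemize}
Fact (b) comes from the improved Moser--Trudinger inequality of Chen and Li \cite{ChL}.

\begin{prop}\label{prop-ae}
Eq.~\eqref{eq} is solvable for almost every $\rho\in(0,\rho_*)$.
\end{prop}
\begin{proof}
By Theorem \ref{thm-1}, we may let $\rho$ range over a compact interval in $(2n,2n+2)\cap(0,\rho_*)$ with $n\ge1$. By \eqref{scalar} and (b), there is $R>0$ such that $F_\rho(H)\le-R$ implies $\tr H/\int_M\tr H\in U$.

Embed $M$ isometrically in a Euclidean space, and let $\pi$ be the orthogonal projection onto a holomorphic line subbundle of $E$. For $\nu\in M_n$ and small $\delta>0$, put
\[
\varphi(x)=\log\int\frac{d\nu(y)}{(\delta^2+|x-y|^2)^2},\qquad H_\nu=e^{\varphi\pi}.
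\]
We have $\varphi\ge-C$, $\bar\varphi\le C$ and $\log\int_Me^\varphi=2|\log\delta|+O(1)$. Moreover $|\nabla\varphi|\le\min\{2/\delta,4/\operatorname{dist}(x,\operatorname{supp}\nu)\}$, so $\cD(\varphi)\le4n|\log\delta|+C$. Since $(D\pi)(I-\pi)=0$, formula \eqref{don} gives
\[
\cM(H_\nu)=\cD(\varphi)+\int_M(e^{-\varphi}-1+\varphi)|D\pi|^2\le\cD(\varphi)+C .
\]
Thus $F_\rho(H_\nu)\le(4n-2\rho)|\log\delta|+C$. Also $\tr H_\nu/\int_M\tr H_\nu\to\nu$ uniformly as $\delta\to0$. Fix $\delta$ so small that $F_\rho(H_\nu)\le-2R$ and that the segment between these two measures lies in $U$.

Let $\mathcal F$ be the class of continuous maps from the cone over $M_n$ to $\cH$ that extend $\nu\mapsto H_\nu$. It is nonempty because $\cH$ is convex. By (a),
\[
\alpha(\rho)=\inf_{f\in\mathcal F}\max(F_\rho\circ f)/\rho\ge-R/\rho .
\]
The function $\alpha$ is nonincreasing, since $\cM\ge0$. Let $\rho$ be an interior point where it is differentiable. Take $\rho_k\uparrow\rho$ and put $\eta_k=1/\rho_k-1/\rho$. Choose $f_k\in\mathcal F$ on whose image $F_{\rho_k}/\rho_k\le\alpha(\rho)+C\eta_k$. As $F_{\rho_k}/\rho_k=F_\rho/\rho+\eta_k\cM$, the points of this image with $F_\rho\ge\rho\alpha(\rho)$ have $\cM\le C$.

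Replace each $H=f_k(x)$ by the point $H_t$ of Lemma \ref{lem-def}, with $t=\chi(F_\rho(H))$. Here $\chi:\mathbb R\to[0,1]$ is continuous, equal to $0$ on $(-\infty,-2R]$ and to $1$ on $[-R,\infty)$. The new map lies in $\mathcal F$, so $F_\rho\ge\rho\alpha(\rho)$ at some point of its image. By Lemma \ref{lem-def}(i), the original point $H_k$ has $t=1$, $\cM(H_k)\le C$ and $d_2(H_k,H_k')^2\le C\eta_k$. Lemma \ref{lem-def}(ii) concludes the proof.
\end{proof}

\section{Analysis of blow-up sequences}

Let $H_k$ and $Q_k$ be smooth positive Hermitian $r\times r$ matrices on the closed unit disc $\mathbb D$, and let $J_k=\p H_kH_k^{-1}$. We call $H_k$ a \emph{blow-up sequence of mass $m$} if:
\begin{itemize}
\item[(H1)] $\bp J_k=-H_kQ_k$, $Q_k(0)=I$ and $\|Q_k\|_{C^1}+\int_{\mathbb D}\tr H_k\,dA\le C$;
\item[(H2)] for a bounded sequence $c_k>0$, the matrices $(H_k/c_k)^{\pm1}$ and $J_k$ are bounded on compact subsets of $\mathbb D\setminus\{0\}$;
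\item[(H3)] $\max\tr H_k\to\infty$ and $\int_{\mathbb D}\tr(H_kQ_k)\,dA\to m$.
\end{itemize}
We define $\cA_r$ to be the set of all such masses.

We use the following standard small mass estimate (cf.~\cite{BM}), in which $\ep_0$ and $C$ are absolute constants. If $-\p\bp u\le2e^u$ in $B_R$, then
\begin{equation}\label{eps}
\int_{B_R}e^udA\le\ep_0\quad\Longrightarrow\quad\sup_{B_{R/2}}e^u\le CR^{-2}\int_{B_R}e^udA .
\end{equation}
By \eqref{log}, this applies to $\log\tr H_k$ near $0$.

As in \cite{LS}, we select centres $z_k^1,\dots,z_k^n\to0$ such that, with $d_k(z)=\min_a|z-z_k^a|$,
\begin{equation}\label{point}
d_k^2|H_k|\le C,\qquad d_k|J_k|\le C .
\end{equation}
Start with a maximum point of $\tr H_k$, and add a maximum point of $d_k^2\tr H_k$ as long as this function is unbounded. Put $\delta_k^a=(\tr H_k(z_k^a))^{-1/2}$. The choice gives $\tr H_k\le4(\delta_k^a)^{-2}$ on $B(z_k^a,R\delta_k^a)$ for fixed $R$ and large $k$, so these discs are eventually disjoint. For large $R$ each carries mass at least $\ep_0$, by \eqref{eps}. Hence the process stops. The bound for $J_k$ follows from Cauchy's formula
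\begin{equation}\label{cauchy}
J_k(z)=-\int_{\mathbb D}\frac{H_kQ_k(w)}{z-w}\,dA(w)+O(1),\qquad |z|\le\tfrac12,
\end{equation}
on splitting the integral at $|w-z|=d_k(z)/2$.

After passing to a subsequence, we are in one of two cases.

\textbf{Case 1.} $c_k\to0$. We put $L_k=-\log c_k$.

\textbf{Case 2.} $c_k\ge1/C$. We put $L_k=\frac14\log\max\tr H_k$.

\noindent The analysis below applies to both, and it will exclude Case 2.

Let $\tau_{ab}=\lim(-L_k^{-1}\log|z_k^a-z_k^b|)\in[0,\infty]$. Form a rooted metric tree $T$ from $n$ rays $[0,\infty)$ by identifying $(a,\tau)$ with $(b,\tau)$ when $\tau\le\tau_{ab}$. A point is \emph{ordinary} if it is neither the root nor a branch point. For $p=(a,\tau)$ with $\tau>0$, let $D_k(p)=B(z_k^a,e^{-\tau L_k})$. By Helly's theorem we may assume that
\[
\beta(p)=\lim\int_{D_k(p)}H_k\,dA=\lim\int_{D_k(p)}H_kQ_k\,dA
\]
exists on every ray. It is a nonnegative Hermitian matrix, nonincreasing in $\tau$. At ordinary points of continuity it does not depend on the choice of $a$.

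Let $\theta_1\ge\dots\ge\theta_r$ be the eigenvalues of $H_k$. By \eqref{point}, $|\nabla\log(d_k^2\theta_j)|\le C/d_k$. For $|z|\le\frac12$ put $p_k(z)=(a,-L_k^{-1}\log d_k(z))$, where $z_k^a$ is a nearest centre. Two points $z,z'$ lying over a bounded part of $T$ can be joined by a path with
\[
\int|dz|/d_k\le CL_k\operatorname{dist}_T(p_k(z),p_k(z'))+o(L_k).
\]
To see this, follow rays and circles about the centres, going around each cluster of other centres at bounded cost. The Arzel\`a--Ascoli argument therefore gives Lipschitz functions $0\ge v_1\ge\dots\ge v_r$ on $T$ with
\begin{equation}\label{height}
\log(d_k^2\theta_j)(z)=L_k\big(v_j(p_k(z))+o(1)\big),
\end{equation}
uniformly over bounded parts of $T$. At the root, all $v_j$ equal $-1$ in Case 1 and $0$ in Case 2. Over a bounded part of $T$ we have $\int d_k^{-2}dA\le CL_k$. Hence
\begin{equation}\label{nomass}
\text{the mass over any compact subset of }\{v_1<0\}\text{ tends to }0 .
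\end{equation}

Since $H_kQ_k$ has positive eigenvalues, \eqref{log} applied to $\wedge^jH_k$ shows that $\log\tr\wedge^jH_k^{-1}$ is subharmonic. Its mean over $\p D_k(a,\tau)$, divided by $L_k$, is thus convex in $\tau$. By \eqref{height} this quotient tends to $-w_j-2j\tau$, where $w_j=v_{r-j+1}+\dots+v_r$. So
\begin{equation}\label{concave}
w_j\text{ is concave on every ray.}
\end{equation}
Put $b_j=1+\frac12\,dv_j/d\tau$. An ordinary point is \emph{regular} if $\beta$ is continuous and all $v_j$ are differentiable there. All but countably many points are regular.

\begin{lem}\label{lem-poho}
Let $\beta$ be continuous at an ordinary point $p=(a,\tau)$.

\emph{(i)} If $|\zeta_k-z_k^a|=e^{-\tau_kL_k}$ and $\tau_k\to\tau$, then $d_k^2H_k(\zeta_k)\to0$ and $(\zeta_k-z_k^a)J_k(\zeta_k)\to-\beta(p)$. Moreover
\begin{equation}\label{poho}
\tr\beta^2=2\tr\beta\quad\text{at }p .
\end{equation}
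In particular $\tr\beta\le2r$, and if $\beta\ne0$ its largest eigenvalue is at least $2$.

\emph{(ii)} Let $p$ be regular and $\zeta_k\in\p D_k(p)$. If $e_1,\dots,e_r$ is a limit of ordered orthonormal eigenbases of $H_k(\zeta_k)$, then $\beta e_j=b_je_j$ at $p$.
\end{lem}
\begin{proof}
(i) The limiting mass of $D_k(a,\tau-\eta)\setminus D_k(a,\tau+\eta)$ tends to $0$ with $\eta$. The two limits follow from this, \eqref{eps} and \eqref{cauchy}. Next, $\bp\tr J_k^2=-2\tr(\p H_k\,Q_k)$. Multiply by $\zeta=z-z_k^a$ and integrate over $D_k(p)$. This gives the Pohozaev identity
\[
\frac1{2\pi}\int_0^{2\pi}\tr\big((\zeta J_k)^2+2|\zeta|^2H_kQ_k\big)\,d\arg\zeta=2\int_{D_k(p)}\tr(H_kQ_k+\zeta H_k\p Q_k)\,dA,
\]
whose limit is \eqref{poho}.

(ii) Use the coordinate $\zeta=(z-z_k^a)/(\zeta_k-z_k^a)$, and let $G_k$ be $\wedge^jH_k^{-1}$ divided by its trace at $\zeta=1$. By (i), $G_k\to G\ge0$ locally on $\mathbb C\setminus\{0\}$, and $\zeta\p G=G\beta^{(j)}$. Here $\beta^{(j)}$ is $\beta$ acting on $\wedge^j\mathbb C^r$ as a derivation. If $\pi_\nu$ are its spectral projections, then
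\[
\tr G(\zeta)=\sum_\nu|\zeta|^{2\nu}\tr(G(1)\pi_\nu).
\]
If convex functions converge to a function differentiable at $\tau$, their derivatives at any points $\tau_k\to\tau$ converge to its derivative. Applied to the circle means above, this gives $\tr G=|\zeta|^{2\nu_0}$ with $\nu_0=b_{r-j+1}+\dots+b_r$. Hence the range of $G(1)$ lies in the $\nu_0$-eigenspace of $\beta^{(j)}$.

This range contains the top eigenvector $e_{r-j+1}\wedge\dots\wedge e_r$ of $G(1)$. So $\beta$ preserves the span of $e_{r-j+1},\dots,e_r$ and has trace $\nu_0$ on it. This holds for all $j$, and $\beta$ is Hermitian, so the claim follows.
\end{proof}

At a point $p$ other than the root, let $b_j^0$ be the limit of $b_j$ from the side of the root. Let $b_j^1,\dots,b_j^q$ be its limits from the other directions. They exist by \eqref{concave}, and $b^l_1,\dots,b^l_r$ are the eigenvalues of the corresponding limit $\beta^l$ of $\beta$. The next lemma replaces the classification of entire solutions.

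\begin{lem}\label{lem-int}
Let $y<0$ and $\cI=\{j:v_j(p)\le y\}$. Then
\[
\sum_{j\in\cI}\Big(b_j^0-\sum_{l=1}^qb_j^l\Big)\in\mathbb Z .
\]
If $p$ is ordinary, then $(b_j^0)_{j\in\cI}$ and $(b_j^1)_{j\in\cI}$ agree in $\mathbb R/\mathbb Z$ up to order.
\end{lem}
\begin{proof}
Take regular points $p_0,\dots,p_q$ close to $p$ in the respective directions, and let $\Omega_k=D_k(p_0)\setminus\bigcup_{l\ge1}D_k(p_l)$. By \eqref{height}, there is $\eta>0$ such that
\[
d_k^2\theta_i\le e^{-\eta L_k},\qquad\theta_i/\theta_j\le e^{-\eta L_k}\qquad\text{on }\Omega_k\text{ for }i\in\cI,\ j\notin\cI .
\]
So the spectral projection $\Pi$ of $H_k$ belonging to $\cI$ is smooth on $\Omega_k$. Put $A=J_kdz$. The connection $\nabla=d-A$ has curvature $\Theta=H_kQ_k\,d\bar z\wedge dz$, and $dH_k=AH_k+H_kA^*$. In an eigenbasis, for $i\in\cI$ and $j\notin\cI$,
\begin{equation}\label{second}
(\nabla\Pi)_{ij}=(d\Pi)_{ij}+A_{ij}=\frac{\theta_i(A+A^*)_{ij}}{\theta_i-\theta_j}=O(e^{-\eta L_k}/d_k),
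\end{equation}
while $(\nabla\Pi)_{ji}=O(1/d_k)$. The connection $\Pi\nabla$ on the range of $\Pi$ therefore has curvature
\begin{equation}\label{curv}
\Pi(\Theta+\nabla\Pi\wedge\nabla\Pi)\Pi=O(e^{-\eta L_k}d_k^{-2}).
\end{equation}

On $\p D_k(p_l)$, Lemma \ref{lem-poho}(ii) gives $[\Pi,\beta(p_l)]\to0$ uniformly. By Lemma \ref{lem-poho}(i) and \eqref{second}, we get $d\Pi=o(1/d_k)$ on this circle. Thus $\Pi$ tends to a constant projection there, and the eigenvalues of the holonomy of $\Pi\nabla$ tend to $\exp(-2\pi\sqrt{-1}\,b_j(p_l))$, $j\in\cI$. The integral of \eqref{curv} over $\Omega_k$ is $O(L_ke^{-\eta L_k})$. Apply Stokes' theorem to the determinant line, let $k\to\infty$, and then let $p_l\to p$. This proves the first assertion.

If $p$ is ordinary, $\Omega_k$ is a round annulus. Parallel transport along arcs of its concentric circles is bounded, by \eqref{point}. By \eqref{curv}, the trace of each fixed power of the holonomy has derivative $O(e^{-\eta L_k})$ in the logarithm of the radius. The two boundary holonomies therefore have the same limiting characteristic polynomial.
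\end{proof}

\begin{lem}\label{lem-tree}
The tree $T$ can be subdivided into at most $C(r,n)$ edges, in the interior of each of which $\beta$ and all $b_j$ are constant. On the unbounded edges $\beta=0$. Case 2 does not occur.
\end{lem}
\begin{proof}
Put $\phi(x)=\lfloor x\rfloor+\lceil x\rceil$, so that $\phi(x)-2x$ has period $1$. The integer $\tr\phi(\beta)$ is nonincreasing on rays and lies in $[0,5r]$. Suppose that $\beta$ jumps at an ordinary point $p$, and let $\cI=\{j:v_j(p)<0\}$. By Lemma \ref{lem-int} and \eqref{concave},
\[
\sum_{j\in\cI}\big(\phi(b_j^0)-\phi(b_j^1)\big)=2\sum_{j\in\cI}(b_j^0-b_j^1)\ge0 .
\]
For $j\notin\cI$, the function $v_j$ has a maximum at $p$, so $b_j^0\ge1\ge b_j^1$. Then $\phi(b_j^0)>\phi(b_j^1)$ unless $b_j^0=b_j^1$. Since $\tr\beta$ drops at $p$, so does $\tr\phi(\beta)$. Each ray thus contains at most $5r$ such points.

Now take a compact segment of ordinary points on which $\beta$ is continuous, and put $m_k(t)=\int_{B(z_k^a,e^t)}H_k\,dA$. Its derivative is twice the circle mean of $|z-z_k^a|^2H_k$. By Lemma \ref{lem-poho}(i) and $\p H_k=J_kH_k$, we have, uniformly over the segment,
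\[
m_k'\to0,\qquad m_k''=(I-m_k)m_k'+m_k'(I-m_k)+o(\tr m_k').
\]
Integration shows that $(I-\beta)^2$ is constant. By continuity the eigenvalues of $\beta$ are constant, and by monotonicity so is $\beta$. On such a segment the monotone function $w_j'$ takes at most $2^r$ values, by Lemma \ref{lem-poho}(ii). This gives the subdivision.

On an edge with $\beta\ne0$, some $v_j$ has slope at least $2$. Since $v_j\le0$, the edge is bounded, and in Case 2 it cannot start at the root. But in Case 2 we have $\delta_k^1=e^{-2L_k}$, so $\beta(1,\tau)\ne0$ for $0<\tau<2$. This excludes Case 2.
\end{proof}

\section{The possible blow-up masses}

We now know that $c_k\to0$, so $H_kQ_k\,dA$ tends to a Hermitian matrix times the Dirac mass at $0$. Apply \eqref{cauchy} and the Pohozaev identity on $B_\delta(0)$, and let $k\to\infty$ and then $\delta\to0$. This matrix also satisfies \eqref{poho}, so $2\le m\le2r$ and $n\le2r/\ep_0$. Write $b_e=(b_{e,1},\dots,b_{e,r})$ for the values of the $b_j$ on an edge $e$. By \eqref{nomass} and \eqref{poho},
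\begin{equation}\label{mass}
m=\sum_{e\ni\mathrm{root}}\sum_jb_{e,j},\qquad q_e:=\sum_j(b_{e,j}-1)^2=r .
\end{equation}

\begin{prop}\label{prop-finite}
$\cA_r$ is a finite set of algebraic numbers.
\end{prop}
\begin{proof}
Regard the $b_{e,j}$ on bounded edges as variables. For a vertex $p$ other than the root and a negative value $y$ among the $v_j(p)$, define the linear form
\[
a_{p,y}=\sum_{j:\,v_j(p)=y}\Big(b_j^0-\sum_{l\ge1}b_j^l\Big).
\]
By Lemma \ref{lem-int}, its value is an integer $n_{p,y}$, and $|n_{p,y}|\le2r$. By Lemma \ref{lem-tree}, the combinatorial tree, these forms and these integers range over a finite set depending only on $r$. Fix one choice, and let $X$ be the real algebraic set defined by $q_e=r$ and $a_{p,y}=n_{p,y}$.

Let $\ell_e$ be the length of $e$. The increment of $v_j$ along $e$ is $2\ell_e(b_{e,j}-1)$, and $v_j=-1$ at the root. Summing by parts, we find at our point of $X$ that
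\[
\sum_e\ell_e\,dq_e=dm+\sum_{p,y}y\,da_{p,y},
\]
because the indices with $v_j(p)=0$ contribute nothing. So this point belongs to the set $Y\subset X$ where $dm$ lies in the span of the $dq_e$ and $da_{p,y}$.

We finish with the semialgebraic form of Sard's argument. The set $Y$ is semialgebraic over $\mathbb Q$. It has finitely many components, each connected by piecewise smooth paths \cite{BCR}, and $m$ is constant along such paths. Hence $m(Y)$ is finite. By the Tarski--Seidenberg theorem it is semialgebraic over $\mathbb Q$, so its elements are algebraic.
\end{proof}

\begin{prop}\label{prop-values}
$\cA_r\subset\{2\}\cup[2+\sqrt2,2r]$ and $\cA_2\subset\{2,2+\sqrt2,4\}$.
\end{prop}
\begin{proof}
Suppose that some edge has $2<t=\tr\beta<2+\sqrt2$. Choose one with no such edge beyond it, and let $p$ be its far end. The edges leaving $p$ have trace $0$ or $2$, hence integer eigenvalues. If $v_1(p)<0$, then \eqref{nomass} makes $t$ even, which is false. So $v_1(p)=0$ and $b_1^0\ge1$.

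Let $x\le t-2$ be the sum of the eigenvalues of $\beta$ other than the largest. If $x\ge1$, then \eqref{poho} gives $2t\le(t-x)^2+x^2\le(t-1)^2+1$, that is, $t\ge2+\sqrt2$. Thus $x<1$. It follows that $b_1^0$ is the largest eigenvalue and $v_2(p)<0$. Lemma \ref{lem-int} gives $x\in\mathbb Z$, so $x=0$ and $t=2$, a contradiction. With \eqref{mass}, this proves the first inclusion.

Let $r=2$, and consider an edge at the root with $0<\tr\beta<4$. Each nonzero $\beta$ has trace at least $2$, and $\sum_{l\ge1}\beta^l\le\beta^0$ at each vertex. So this edge and the edges beyond it with $\beta\ne0$ form a path, ending at some vertex $p$.

On the first edge $b_1\ge b_2$, hence $b_2<2$. By \eqref{concave}, $b_2<2$ on the whole path, so $b_1\ge2$ there. Thus $v_1$ increases strictly and is negative before $p$. By \eqref{nomass}, $\beta$ is constant on the path. Finally $v_2(p)<v_1(p)\le0$, and Lemma \ref{lem-int} gives $b_2\in\{0,1\}$. By \eqref{poho}, $(b_1,b_2)$ is $(2,0)$ or $(1+\sqrt2,1)$. The second inclusion follows from \eqref{mass} and $m\le4$.
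\end{proof}

\begin{prop}\label{prop-ex}
$2\in\cA_1$, and $2$, $2+\sqrt2$ and $4$ belong to $\cA_2$.
\end{prop}
\begin{proof}
Take $Q_k=I$ and $U_\delta=2\delta^2(\delta^2+|z|^2)^{-2}$. As $\delta\to0$, the solutions $U_\delta$, $\diag(U_\delta,U_{1/\delta})$ and $\diag(U_\delta,U_\delta)$ have masses $2$, $2$ and $4$.

For the remaining value, let $W=\diag(0,1)$. We seek solutions with $H(te^{\sqrt{-1}\vartheta})=e^{\sqrt{-1}\vartheta W}H(t)e^{-\sqrt{-1}\vartheta W}$ and $H(t)$ real. Put $X=-zJ$ and $Y=|z|^2H$ at $z=t>0$, and let a dot denote $t\,d/dt$. The equation becomes
\begin{equation}\label{ode}
\dot X=[W,X]+2Y,\qquad\dot Y=(I-X)Y+Y(I-X)^T,
\end{equation}
together with the symmetry of $(X+W)Y$. For $\kappa>0$ and $\ep\ge0$, solve \eqref{ode} near $t=0$ as the Volterra system
\[
X_{ij}=-\kappa t\,\delta_{i2}\delta_{j1}+2\int_0^t(t/x)^{i-j}H_{ij}(x)\,x\,dx,\qquad \dot H=-XH-HX^T,
\]
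with $H(0)=\diag(1,\ep)$. The antisymmetric part $Z$ of $(X+W)Y$ satisfies $\dot Z=(2-\tr X)Z$ and $Z=o(t^2)$, so it vanishes. For $\ep>0$ we obtain a positive solution, smooth at $0$ by elliptic regularity.

For $\ep=0$, the solution is $H=e^u(1,\kappa t)^T(1,\kappa t)$, where $u$ is radial, $u(0)=0$ and $-\p\bp u=(1+\kappa^2|z|^2)e^u$. Here
\begin{gather*}
X_{11}=\int_{B_t}e^udA,\qquad X_{22}=\int_{B_t}\kappa^2|z|^2e^udA,\\
X_{12}=X_{22}/(\kappa t),\qquad X_{21}=\kappa t(X_{11}-1).
\end{gather*}
Since $\dot u=-2\tr X$, the trace eventually exceeds $2$. So $X_{11}$ and $X_{22}$ have finite limits $m_1,m_2$ at infinity, continuous in $\kappa$. The scalar Pohozaev identity reads $(m_1+m_2)^2=2m_1+4m_2$. For small $\kappa$, $u$ is locally close to the standard bubble, so $m_1>1$. As $\kappa\to\infty$, the bounds $e^u\le1$ and $m_2\le4$ give $m_1\to0$.

Hence there is a compact interval, possibly a point, on which $m_1=1$ and arbitrarily near which $m_1-1$ takes both signs. On this interval $Y\to0$ and $X\to X_\infty=\diag(1,1+\sqrt2)$ as $t\to\infty$. Fix a small $\eta>0$. We can choose $t_0$, and then an interval $\mathcal K$ at whose ends $m_1-1$ has opposite signs, such that
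\[
|X-X_\infty|+|Y|<\eta^2,\qquad Y_{11}<Y_{22}\qquad\text{at }t_0
\]
for all $\kappa\in\mathcal K$ and all small $\ep\ge0$.

Follow the solution for $t\ge t_0$ while $|X_{21}|<\eta$ and $Y_{11}<Y_{22}$. By \eqref{ode} and a continuity argument, the other entries of $X-X_\infty$ stay $O(\eta^2)$, and both $\log Y_{22}$ and, for $\ep>0$, $\log\det Y$ have dot derivative $-2\sqrt2+O(\eta)$. As $\det Y\le Y_{22}^2$, this regime ends at a finite $t_1$ when $\ep>0$.

Exit through $X_{21}=\pm\eta$ is transversal, because $\dot X_{21}=X_{21}+O(\eta^2)$. For $\ep=0$ this relation holds for all $t\ge t_0$, so the two ends of $\mathcal K$ exit with opposite signs. The same is then true for small $\ep>0$. Since $\mathcal K$ is connected, some $\kappa$ has $Y_{11}=Y_{22}$ at $t_1$. The symmetry of $(X+W)Y$ gives $Y_{12}=O(\eta)Y_{22}$ there.

By continuous dependence, $t_1\to\infty$ as $\ep\to0$. So $t_1^2H(t_1z)$ is a blow-up sequence, with $c_k=Y_{22}(t_1)$ and mass $\lim\tr X(t_1)=2+\sqrt2+O(\eta^2)$. By Proposition \ref{prop-values}, this mass equals $2+\sqrt2$.
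\end{proof}

\section{Completion of the proof of Theorem \ref{thm-2}}

The properties of $\cA_r$ were established in Section 5. They imply that $\Gamma_r$ is closed and discrete. Let $H_k$ solve \eqref{eq} with $\rho_k\to\rho\in(0,\rho_*)\setminus\Gamma_r$. Put $u_k=\log\tr H_k$ and $c_k=e^{\bar u_k}$. Since $Q>0$, we have $c_k\le\int_Me^{u_k}\le C$. By \eqref{log}, $\Box u_k\ge-Ce^{u_k}$. So $\Box u_k$ is bounded in $L^1$, and therefore so is $u_k-\bar u_k$.

We first use $\rho<\rho_*$ to prove
\begin{equation}\label{below}
H_k\ge c_kI/C\quad\text{on }M .
\end{equation}
Let $\xi=-\log(I+c_kH_k^{-1})\le0$. It is an increasing $1$-Lipschitz function of $s=\log H_k$. Thus $y=\xi_i-\xi_j$ lies between $0$ and $x=s_i-s_j$, and $(D\xi)_{ij}=(y/x)(Ds)_{ij}$, the quotient being read as a derivative when $x=0$. Since $e^y-1-y\le y(e^x-1)$, formulas \eqref{parts} and \eqref{don} give
\[
\cM(e^\xi)\le\int_M\tr(N(H_k)\xi)\le-\frac{\rho_k}r\int_M\tr\xi .
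\]
Here we used $\tr(Q\xi H_k)\le0$. On the other hand, $\log\tr e^\xi\ge-|u_k-\bar u_k|-C$. So \eqref{lower}, with some $\rho'\in(\rho,\rho_*)$, gives
\[
\cM(e^\xi)\ge-\frac{\rho'}r\int_M\tr\xi-C .
\]
Hence $\int_M\log\tr(c_kH_k^{-1})\le-\int_M\tr\xi\le C$. By \eqref{log}, $\Box\log\tr H_k^{-1}\ge-\rho_k/r$, and Green's formula yields \eqref{below}.

By \eqref{eps}, there is a finite set $S$ such that $u_k$ is locally bounded above on $M\setminus S$, while its supremum near each point of $S$ tends to infinity. The mean value inequality bounds $u_k-\bar u_k$ locally from above on $M\setminus S$. With \eqref{below}, this bounds $(H_k/c_k)^{\pm1}$ locally there. Testing the trace of \eqref{box} with a cut-off function bounds $J_k$ in $L^2_{\rm loc}(M\setminus S)$. Since $\bp J_k$ is locally bounded there, so is $J_k$.

Suppose that $x\in S$. Take a small coordinate disc centred at $x$ and a real function $\psi$ with $\p\bp\psi=g$. Replace $H_k$ and $Q$ by
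\[
e^{-\rho_k\psi/r}G_kH_kG_k^*\qquad\text{and}\qquad Q_k=ge^{\rho_k\psi/r}(G_k^*)^{-1}QG_k^{-1},
\]
where the constant matrices $G_k$ are chosen so that $Q_k(0)=I$. We obtain a blow-up sequence in the sense of Section 4, with the same mass. By Lemma \ref{lem-tree}, $c_k\to0$, so no mass remains on $M\setminus S$. Then $\rho=\lim\int_M\tr(H_kQ)$ is a sum of elements of $\cA_r$, contrary to $\rho\notin\Gamma_r$.

Thus $S=\emptyset$, and $\rho_k=\int_M\tr(H_kQ)\le Cc_k$ bounds $c_k$ from below. By Lemma \ref{lem-reg} and the Schauder estimates, a subsequence of $H_k$ converges smoothly to a solution. This is the compactness assertion. Finally, by Proposition \ref{prop-ae}, every $\rho\in(0,\rho_*)\setminus\Gamma_r$ is a limit of parameters for which \eqref{eq} is solvable, and the limit of those solutions solves \eqref{hym}. \hfill$\square$

\begin{thebibliography}{99}
\small
\bibitem{BJMR} L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz, A general existence result for the Toda system on compact surfaces, Adv. Math. 285 (2015), 937--979.
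\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, Real Algebraic Geometry, Springer, 1998.
\bibitem{BM} H. Brezis, F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Differential Equations 16 (1991), 1223--1253.
\bibitem{CL} C.-C. Chen, C.-S. Lin, Topological degree for a mean field equation on Riemann surfaces, Comm. Pure Appl. Math. 56 (2003), 1667--1727.
\bibitem{ChL} W. Chen, C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, J. Geom. Anal. 1 (1991), 359--372.
\bibitem{DJLW} W. Ding, J. Jost, J. Li, G. Wang, Existence results for mean field equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 653--666.
\bibitem{Dj} Z. Djadli, Existence result for the mean field problem on Riemann surfaces of all genuses, Commun. Contemp. Math. 10 (2008), 205--220.
\bibitem{DM} Z. Djadli, A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, Ann. of Math. 168 (2008), 813--858.
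\bibitem{Do} S. K. Donaldson, Infinite determinants, stable bundles and curvature, Duke Math. J. 54 (1987), 231--247.
\bibitem{FWYY} J. Fan, M. Wang, X. Yang, S.-T. Yau, Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors II, arXiv:2604.02679.
\bibitem{Fon} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.
\bibitem{JLW} J. Jost, C.-S. Lin, G. Wang, Analytic aspects of the Toda system II, Comm. Pure Appl. Math. 59 (2006), 526--558.
\bibitem{KW} J. Kazdan, F. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99 (1974), 14--47.
\bibitem{La} H. Lange, Zur Klassifikation von Regelmannigfaltigkeiten, Math. Ann. 262 (1983), 447--459.
\bibitem{LS} Y. Y. Li, I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, Indiana Univ. Math. J. 43 (1994), 1255--1270.
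\bibitem{NS} M. S. Narasimhan, C. S. Seshadri, Stable and unitary vector bundles on a compact Riemann surface, Ann. of Math. 82 (1965), 540--567.
\bibitem{Si} C. Simpson, Constructing variations of Hodge structure using Yang-Mills theory and applications to uniformization, J. Amer. Math. Soc. 1 (1988), 867--918.
\bibitem{St} M. Struwe, The existence of surfaces of constant mean curvature with free boundaries, Acta Math. 160 (1988), 19--64.
\bibitem{UY} K. Uhlenbeck, S.-T. Yau, On the existence of Hermitian-Yang-Mills connections in stable vector bundles, Comm. Pure Appl. Math. 39 (1986), S257--S293.
\bibitem{WYY1} M. Wang, X. Yang, S.-T. Yau, Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I, arXiv:2603.10611.
\bibitem{WYY2} M. Wang, X. Yang, S.-T. Yau, Existence of twisted Hermitian-Einstein metrics on unstable vector bundles, arXiv:2606.15102.
\bibitem{XYY} Z. Xiong, X. Yang, S.-T. Yau, The prescribed Hermitian-Yang-Mills flow I, arXiv:2606.21062.
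\end{thebibliography}

\end{document}
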